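# A short proof of the structure theorem for least gradient problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moradifam proved that one divergence-free vector field determines the direction of the gradient, and the possible boundary jumps, of all minimizers of an anisotropic least gradient problem. We give a short proof that uses only textbook tools. We apply the Hahn–Banach theorem in the space of vector measures, where the relaxed problem asks for the distance from a point to a subspace. The product rule then identifies the resulting functional. The proof needs no convex conjugates, no theory of Anzellotti pairings and no approximation by Sobolev functions. It also covers degenerate and discontinuous integrands.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary and outer unit normal $\nu$. Write $dx$ for Lebesgue measure on $\Omega$ and $ds$ for $\mathcal H^{n-1}$ on $\partial\Omega$. Fix $f\in L^1(\partial\Omega)$. A function in $BV(\Omega)$ and its trace are denoted by the same letter.

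Throughout, $\varphi:\overline\Omega\times\mathbb R^n\to[0,\infty)$ is a Borel function, each $\varphi(x,\cdot)$ is a seminorm, and $\varphi(x,\xi)\le\alpha|\xi|$ for a constant $\alpha$. Put $\varphi^0(x,p)=\sup\{p\cdot\xi:\varphi(x,\xi)\le1\}$. Thus $\varphi^0(x,p)\le1$ means that $p\cdot\xi\le\varphi(x,\xi)$ for all $\xi$. For a vector measure $\mu$, let $\varphi(x,\mu)$ denote the measure $\varphi(x,d\mu/d|\mu|)\,|\mu|$.

The **Dirichlet problem** is to minimize $\int_\Omega\varphi(x,Dv)$ over $v\in BV_f$. Two definitions of $BV_f$ appear in [11], and we allow either one:

- all $v\in BV(\Omega)$ with trace $f$;
- all $v\in BV(\Omega)$ such that $\lim_{r\to0}\operatorname{ess\,sup}_{y\in\Omega\cap B_r(x)}|v(y)-f(x)|=0$ for a.e. $x\in\partial\Omega$.

The **relaxed problem** is to minimize
$$
J(v)=\int_\Omega\varphi(x,Dv)+\int_{\partial\Omega}\varphi(x,\nu)\,|f-v|\,ds
$$
over all $v\in BV(\Omega)$. Set $m=\inf J$.

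Let $T\in L^\infty(\Omega;\mathbb R^n)$ be divergence free. Following Anzellotti [2], the pairing $(T,Dv)$ is the distribution
$$
\langle (T,Dv),\eta\rangle=-\int_\Omega v\,T\cdot\nabla\eta\,dx,\qquad \eta\in C_c^\infty(\Omega).
$$
The normal trace $[T,\nu]\in L^\infty(\partial\Omega)$ is the function, necessarily unique, such that
$$
\int_{\partial\Omega}u\,[T,\nu]\,ds=\int_\Omega T\cdot\nabla u\,dx,\qquad u\in C^1(\overline\Omega).
$$
We use only these definitions. The existence of the normal trace of our field will come out of the proof.

**Theorem 1.** *There is a divergence-free $T\in L^\infty(\Omega;\mathbb R^n)$ with $\varphi^0(x,T)\le1$ a.e. in $\Omega$, $|[T,\nu]|\le\varphi(x,\nu)$ a.e. on $\partial\Omega$, and $\int_{\partial\Omega}f\,[T,\nu]\,ds=m$, such that the following hold.*

**(a)** *A function $w\in BV(\Omega)$ minimizes $J$ if and only if*
$$
(T,Dw)=\varphi(x,Dw)\quad\text{in }\Omega, \tag{1}
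$$
$$
\operatorname{sign}(f-w)\,[T,\nu]=\varphi(x,\nu)\quad\text{a.e. on }\partial\Omega\cap\{w\ne f\}. \tag{2}
$$

**(b)** *Suppose that*
$$
\limsup_{\Omega\ni y\to x}\varphi(y,\xi)\le\varphi(x,\xi)\qquad\text{for all }x\in\partial\Omega,\ \xi\in\mathbb R^n, \tag{U}
$$
*as is the case when $\varphi$ is continuous. Then every minimizer of the Dirichlet problem minimizes $J$. Hence it satisfies (1) and (2) with the same $T$.*

### Relation to Moradifam's statement

The main theorem of [11] (Theorem 1.1 in the arXiv version) asserts (1) and (2) for the minimizers of both problems, when $\varphi$ is a continuous family of norms. Four conventions connect its wording to ours.

1. The relaxed problem in [11] is posed for functions on $\mathbb R^n$ that agree outside $\Omega$ with a $W^{1,1}$ extension of $f$. Its energy includes the jump across $\partial\Omega$, as the abstract, Proposition 1.1 and the proofs there show. Restricting to $\Omega$ gives our $J$.

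2. In [11], $\varphi$ is introduced on $\Omega\times\mathbb R^n$ but is also evaluated on $\partial\Omega$. Theorem 1 covers the continuous extension. If there is none, one may define the boundary values by the upper limit in (U).

3. The sign condition concerns the set $\{w\neq f\}$. It cannot be required elsewhere. On the unit square with $\varphi=|\xi|$ and $f=w=x_1$, identity (1) forces $T=(1,0)$, so $[T,\nu]=0$ on two sides.

4. Identity (1) is written in [11] as
$$
T\cdot\frac{Dw}{|Dw|}=\varphi\Big(x,\frac{Dw}{|Dw|}\Big)\qquad |Dw|\text{-a.e. in }\Omega. \tag{3}
$$
Since $T$ is defined only Lebesgue-a.e., the left side stands for the density of $(T,Dw)$ with respect to $|Dw|$. This is how the proof in [11] uses it. In a supplement (Section 5) we show that (3) also holds with the ordinary scalar product, for a single Borel representative of $T$.

The theorem describes minimizers and does not assert that they exist. We do not treat the separate existence statements of [11].

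## 2. Earlier proofs and what is new

For $\varphi=|\xi|$, Mazón, Rossi and Segura de León [9] obtained the field from $p$-harmonic functions as $p\to1$. Mazón [8] treated anisotropic integrands by Yosida approximation. Beck and Schmidt [3] developed duality and extremality relations for general convex integrands of linear growth.

The simplest proofs I know are the duality proofs of Moradifam [11] and Górny [6]. They construct $T$ from a problem in $W^{1,1}$ and then transfer the result to $BV$. The proof in [11] has three ingredients:

1. Fenchel–Rockafellar duality, with a computation of the conjugate functionals.
2. Anzellotti's theorems [2] that $(T,Dv)$ is a measure, that $[T,\nu]$ exists, and that Green's formula holds for every $v\in BV(\Omega)$.
3. The inequalities $(T,Dv)\le\varphi(x,Dv)$ and $|[T,\nu]|\le\varphi(x,\nu)$.

The third ingredient carries a bound known only Lebesgue-a.e. over to Lebesgue-null sets. It is used without proof in [11]. A proof through Anzellotti's cylindrical averages is given in [7, Proposition 2.7].

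Górny's proof, for continuous coercive $\varphi$, includes the boundary term in the duality. It uses the first two ingredients and the first inequality of the third. It also uses a relaxation theorem based on the approximation and extension lemmas of Moll [10].

**The new step is to apply Hahn–Banach in a space that already contains the derivatives of all $BV$ functions.** Nothing then has to be transferred. The functional is dominated by the energy on singular measures by construction, and one application of the product rule identifies it with the pairing. This replaces all three ingredients in the proof of (a). Part (b) needs only an elementary translation argument.

The proof also gives more than [11]. Part (a) requires neither continuity nor coercivity of $\varphi$, and part (b) requires only (U).

Obtaining calibrations from Hahn–Banach is a classical idea; see Federer [5]. Inward translation with a partition of unity is the standard device for domains with the segment property. To my knowledge, the proof of Theorem 1 given here and the simultaneous pointwise statement of Section 5 are new.

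### Tools

Besides Hahn–Banach, the duality $(L^1)^*=L^\infty$ and basic measure theory, the proof of Theorem 1 uses two facts about $BV$.

- **Product rule.** If $v$ is a $BV$ function and $\eta\in C_c^\infty$, then $D(\eta v)=\eta\,Dv+v\nabla\eta\,dx$.

- **Trace theorem** [1, Theorem 3.87 and Corollary 3.89]. Each $v\in BV(\Omega)$ has a trace in $L^1(\partial\Omega)$, characterized by $r^{-n}\int_{\Omega\cap B_r(x)}|v(y)-v(x)|\,dy\to0$ for a.e. $x\in\partial\Omega$. The extension $\bar v$ of $v$ by zero belongs to $BV(\mathbb R^n)$, and
$$
D\bar v=Dv-v\,\nu\,ds. \tag{4}
$$

## 3. The field, and the proof of (a)

Let $\mathcal M$ be the vector space of finite $\mathbb R^n$-valued Borel measures on $\overline\Omega$. Define
$$
\Phi(\mu)=\int_{\overline\Omega}\varphi(x,\mu),\qquad\text{so that}\qquad\Phi(\mu)\le\alpha|\mu|(\overline\Omega).
$$
By homogeneity, $\Phi(g\lambda)=\int\varphi(x,g)\,d\lambda$ for every finite positive measure $\lambda$ and every $g\in L^1(\lambda;\mathbb R^n)$. Any two elements of $\mathcal M$ have densities with respect to a common $\lambda$, so $\Phi$ is a seminorm.

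For $v\in BV(\Omega)$ put
$$
\mu_v=f\nu\,ds+D\bar v=Dv+(f-v)\,\nu\,ds.
$$
The last two terms live on disjoint sets, so $J(v)=\Phi(\mu_v)$.

**Step 1: Hahn–Banach.** The quotient seminorm
$$
q(\mu)=\inf_{v\in BV(\Omega)}\Phi(\mu+D\bar v)
$$
satisfies $q\le\Phi$, $q(D\bar v)=0$ and $q(f\nu\,ds)=m$. By Hahn–Banach there is a linear map $L:\mathcal M\to\mathbb R$ with $|L|\le q$ and $L(f\nu\,ds)=m$. Hence, for every $v\in BV(\Omega)$,
$$
|L|\le\Phi,\qquad L(D\bar v)=0,\qquad L(\mu_v)=m. \tag{5}
$$

**Step 2: the field.** Let $\lambda=dx+ds$. The functional $g\mapsto L(g\lambda)$ is bounded on $L^1(\lambda;\mathbb R^n)$. So there is a bounded Borel map $T:\overline\Omega\to\mathbb R^n$ with
$$
L(g\lambda)=\int_{\overline\Omega} T\cdot g\,d\lambda .
$$
Take $g=\chi_A\xi$, with $A$ Borel and $\xi\in\mathbb Q^n$. From $L\le\Phi$ and continuity in $\xi$ we get, for $\lambda$-a.e. $x$,
$$
T(x)\cdot\xi\le\varphi(x,\xi)\qquad\text{for all }\xi\in\mathbb R^n. \tag{6}
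$$
For $u\in C^1(\overline\Omega)$, formulas (4) and (5) give
$$
0=L(D\bar u)=\int_\Omega T\cdot\nabla u\,dx-\int_{\partial\Omega}u\,T\cdot\nu\,ds.
$$
Thus $\operatorname{div}T=0$ in $\Omega$ and $[T,\nu]=T\cdot\nu$. The two bounds in the theorem follow from (6). Also $\int_{\partial\Omega} f\,[T,\nu]\,ds=L(f\nu\,ds)=m$.

Now let $v\in BV(\Omega)$ and $\eta\in C_c^\infty(\Omega)$. By (5), $L$ vanishes on $D(\overline{\eta v})=\eta\,Dv+v\nabla\eta\,dx$. Therefore
$$
L(\eta\,Dv)=-\int_\Omega v\,T\cdot\nabla\eta\,dx=\langle(T,Dv),\eta\rangle. \tag{7}
$$

**Step 3: the case of equality.** Let $w$ minimize $J$, and let $\eta:\overline\Omega\to[0,1]$ be Borel. By (5),
$$
m=L(\eta\mu_w)+L\big((1-\eta)\mu_w\big)\le\Phi(\eta\mu_w)+\Phi\big((1-\eta)\mu_w\big)=\Phi(\mu_w)=m.
$$
The inequality holds term by term, so
$$
L(\eta\mu_w)=\Phi(\eta\mu_w). \tag{8}
$$

First take $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. Then (7) and (8) give
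$$
\langle(T,Dw),\eta\rangle=\int_\Omega\eta\,\varphi(x,Dw).
$$
Such functions span $C_c^\infty(\Omega)$, so (1) holds.

Next take $\eta=\chi_{\partial\Omega}$. Then (8) reads
$$
\int_{\partial\Omega}(f-w)\,T\cdot\nu\,ds=\int_{\partial\Omega}|f-w|\,\varphi(x,\nu)\,ds.
$$
By (6), the left integrand is at most the right one a.e. So they agree a.e., which is (2).

Conversely, suppose that $w$ satisfies (1) and (2). Then (8) holds for both kinds of $\eta$ just used. Let the test functions increase to $\chi_\Omega$. Then $\eta\mu_w\to\chi_\Omega\mu_w$ in total variation, so (8) holds for $\chi_\Omega$. Adding the case $\chi_{\partial\Omega}$ gives $J(w)=L(\mu_w)=m$. ∎

## 4. Proof of (b)

The idea is to push the boundary jump of a competitor slightly into $\Omega$.

**Lemma 2.** *Assume (U). Let $w,v\in BV(\Omega)$, where $w$ has trace $f$. Then*
$$
\inf\{\Phi(Dw+Dz):\ z\in BV(\Omega)\text{ with compact support in }\Omega\}\le J(v).
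$$

*Proof.* Let $u=\bar v-\bar w$. By (4), $Du=\gamma+\beta$, where
$$
\gamma=Dv-Dw,\qquad\beta=(f-v)\,\nu\,ds.
$$
Fix $\varepsilon>0$ and a compact set $K\subset\Omega$ with $|\gamma|(\Omega\setminus K)<\varepsilon$.

Near each boundary point, $\Omega$ is the region above a graph. So we can cover $\partial\Omega$ by open balls $B_1,\dots,B_N$ disjoint from $K$, and choose vectors $e_1,\dots,e_N$, such that
$$
(\overline\Omega\cap B_i)+te_i\subset\Omega\qquad\text{for all small }t>0.
$$
Put $B_0=\Omega$ and $e_0=0$. Choose nonnegative $\zeta_i\in C_c^\infty(B_i)$ with $\sum_{i=0}^N\zeta_i=1$ near $\overline\Omega$. Let $\tau_i$ denote translation of functions and measures by $te_i$. For small $t>0$, the function
$$
z_t=\sum_{i=0}^N\tau_i(\zeta_iu)
$$
has compact support in $\Omega$. By the product rule and the identity $Dw=Dv-\sum_i\zeta_i\gamma$,
$$
Dw+Dz_t=Dv+\sum_{i=1}^N\tau_i(\zeta_i\beta)+\sum_{i=1}^N\big(\tau_i(\zeta_i\gamma)-\zeta_i\gamma\big)+\sum_{i=0}^N\tau_i(u\nabla\zeta_i)\,dx .
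$$
We estimate the three sums as $t\downarrow0$.

- The value of $\Phi$ on the first sum is at most
$$\sum_{i=1}^N\int_{\partial\Omega\cap B_i}\zeta_i\,|f-v|\,\varphi(x+te_i,\nu(x))\,ds.$$
By (U) and Fatou's lemma with majorant $\alpha|f-v|$, its upper limit is at most $\Phi(\beta)$.

- The second sum has total variation at most $2|\gamma|(\Omega\setminus K)<2\varepsilon$.

- Translations are continuous in $L^1$, so the density of the third sum tends in $L^1$ to $u\,\nabla\sum_i\zeta_i=0$.

Therefore
$$
\limsup_{t\downarrow0}\Phi(Dw+Dz_t)\le\Phi(Dv)+\Phi(\beta)+2\alpha\varepsilon=J(v)+2\alpha\varepsilon .
$$
Let $\varepsilon\to0$. ∎

Under either definition, the members of $BV_f$ have trace $f$, and $BV_f$ is preserved by adding compactly supported $BV$ functions. So if $w$ minimizes the Dirichlet problem, then
$$
J(w)=\Phi(Dw)\le\Phi(Dw+Dz)
$$
for every compactly supported $z\in BV(\Omega)$. Lemma 2 gives $J(w)\le J(v)$ for all $v\in BV(\Omega)$. This proves (b) and completes the proof of Theorem 1. ∎

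**Remarks.** Under (U), Lemma 2 also shows that the Dirichlet infimum equals $m$ whenever $BV_f\neq\emptyset$, whether or not it is attained. This is the equality of values in [11, Proposition 1.1].

Hypothesis (U) cannot simply be dropped from (b). Take $\Omega=(0,1)$, $f(0)=0$ and $f(1)=1$, with $\varphi=|\xi|$ in $\Omega$ and $\varphi=|\xi|/2$ at the endpoints. Then the Dirichlet minimum is $1$, while $m=1/2$.

## 5. Supplement: one pointwise field for all minimizers

This section is not needed for Theorem 1. It shows that (3) can be read literally, even on the singular part of $Dw$.

Pointwise meanings of a calibrating field have been studied before. Bredies and Holler [12] construct a trace of the field in $L^1(|Dw|)$ for a given $w$. For smooth elliptic integrands, Chambolle, Goldman and Novaga [4] study its Lebesgue points, with a characterization in dimensions two and three. They also remark that local averages of the field converge a.e. on a given calibrated boundary, along a subsequence. We use the same averaging idea, and observe that one sequence of radii serves all minimizers.

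**Proposition 3.** *Suppose that $\varphi$ is continuous on $\Omega\times\mathbb R^n$. Then the field $T$ of Theorem 1 has a Borel representative $T^*$ such that $\varphi^0(x,T^*(x))\le1$ for every $x\in\Omega$, and every $w\in BV(\Omega)$ satisfying (1) has*
$$
T^*(x)\cdot\sigma_w(x)=\varphi(x,\sigma_w(x))\quad\text{for }|Dw|\text{-a.e. }x\in\Omega,\qquad\text{where }\sigma_w=\frac{dDw}{d|Dw|}.
$$

*Proof.* Let $\Omega_k=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>1/k\}$. Let $T_k$ be a standard mollification of $T\chi_\Omega$, with radius less than $1/(2k)$ and so small that
$$
\|T_k-T\|_{L^n(\Omega)}\le2^{-k},\qquad T_k(x)\cdot\xi\le\varphi(x,\xi)+2^{-k}\quad(x\in\Omega_k,\ |\xi|=1). \tag{9}
$$
The second requirement can be met by (6) and the uniform continuity of $\varphi$ on $\overline{\Omega_{2k}}\times S^{n-1}$. We have $|T_k|\le\alpha$, $\operatorname{div}T_k=0$ in $\Omega_k$, and $T_k\to T$ a.e. in $\Omega$.

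Let $C(x)$ be the nonempty compact set of cluster points of the sequence $(T_k(x))$. Let $T^*(x)=(a_1(x),\dots,a_n(x))$ be its lexicographically largest element. This map is Borel, because
$$
a_j(x)=\lim_{M\to\infty}\ \limsup_{k\to\infty}\Big(T_k^j(x)-M\sum_{i<j}|T_k^i(x)-a_i(x)|\Big).
$$
Indeed, the upper limit is the maximum of $p_j-M\sum_{i<j}|p_i-a_i(x)|$ over $p\in C(x)$. By compactness, it decreases to $\max\{p_j:p\in C(x),\ p_i=a_i(x)\text{ for }i<j\}$. By (9), $T^*=T$ a.e. and $\varphi^0(x,T^*(x))\le1$ everywhere in $\Omega$.

Now let $w$ satisfy (1), and let $0\le\eta\in C_c^\infty(\Omega)$. For large $k$ we have $\operatorname{supp}\eta\subset\Omega_k$, and by (9) the function
$$
g_k=\eta\,\big(\varphi(x,\sigma_w)+2^{-k}-T_k\cdot\sigma_w\big)
$$
is nonnegative $|Dw|$-a.e. Use (1) for the first term and integrate the last term by parts. This gives
$$
\int_\Omega g_k\,d|Dw|=\int_\Omega w\,(T_k-T)\cdot\nabla\eta\,dx+2^{-k}\int_\Omega\eta\,d|Dw|\le C_{w,\eta}\,2^{-k}.
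$$
The last step uses Hölder's inequality and the embedding $BV(\Omega)\subset L^{n/(n-1)}(\Omega)$, read as $L^\infty$ if $n=1$ [1, Corollary 3.49].

These integrals are summable, so $g_k\to0$ $|Dw|$-a.e. Using countably many $\eta$, we get $T_k\cdot\sigma_w\to\varphi(x,\sigma_w)$ $|Dw|$-a.e. in $\Omega$. Wherever this convergence holds, every $p\in C(x)$ satisfies $p\cdot\sigma_w(x)=\varphi(x,\sigma_w(x))$. In particular $T^*(x)$ does. ∎

For example, let $\varphi(x,\xi)=a(x)|\xi|$ with $0\le a\in C(\overline\Omega)$. Then $a=T^*\cdot\sigma_w\le|T^*|\le a$ holds $|Dw|$-a.e. Hence $T^*=a\,\sigma_w$ $|Dw|$-a.e. for every minimizer $w$. Together with (2), this gives [11, Corollary 1.2], including weights that vanish somewhere.
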